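\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\E}{\mathbb E}
\newcommand{\ii}{\mathrm i}
\newcommand{\cg}{\langle}
\newcommand{\cd}{\rangle}
\newcommand{\Crit}{\mathrm{Crit}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\deti}{\mathrm{det}_i}

\title{Critical points on random nodal sets:\\
a short proof of the Gayet--Welschinger theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gayet and Welschinger bounded the expected Betti numbers of the nodal set of a
random sum of eigensections of an elliptic pseudo-differential operator, by
finding the limit distribution of the critical points of a Morse function
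restricted to this set. We give a short proof of their equidistribution theorem
in its full generality, with convergence in total variation. The critical points
are counted by one change of variables. The required asymptotics of the spectral
function are deduced from the basic elliptic estimate, without wave or heat
kernel, symbolic functional calculus or Tauberian theorem.

\medskip\noindent
Keywords: random nodal sets, pseudo-differential operator, local Weyl law.

\noindent
\textsc{Mathematics subject classification}: 58J40, 35P20, 60D05.
\end{abstract}

\section*{Introduction}

Let $(E,h_E)$ be a Riemannian real line bundle over a smooth closed manifold $M$
of dimension $n\geq1$, and let $|dy|$ be a smooth positive density on $M$.
Consider an elliptic pseudo-differential operator $P$ of order $m>0$ on the
sections of $E$, self-adjoint and bounded from below for the $L^2$-scalar product
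defined by $h_E$ and $|dy|$. Its homogeneous principal symbol is written
$\sigma_P$, see \S\ref{pdo}. By the Gaussian measure of an $N$-dimensional
Euclidean space we mean the one with density $\pi^{-N/2}e^{-\|s\|^2}$. In this way
$$U_L=\bigoplus_{\lambda\leq L}\ker(P-\lambda\,\mathrm{Id})$$
becomes a probability space, and one may ask how much topology the hypersurface
$s^{-1}(0)$ carries for a random $s\in U_L$. Nazarov and Sodin \cite{NS} counted
the nodal components of random spherical harmonics. Gayet and Welschinger
\cite{GW} then bounded all the expected Betti numbers, for every $P$, by means of
Morse theory. The purpose of this note is to give a simpler proof of their main
theorem.

To state it, fix a Morse function $p:M\to\R$. Let $\Delta_L$ consist of those
$s\in U_L$ which have a non-transverse zero or for which $p_{|s^{-1}(0)}$ has a
degenerate critical point. For $s\notin\Delta_L$, let $\nu_i(s)$ be the counting
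measure of the critical points of index $i$ of $p_{|s^{-1}(0)}$ lying outside
$\Crit(p)$. If $n=1$, $\nu_0(s)$ is the counting measure of $s^{-1}(0)$. The
Gaussian integral of $\nu_i(s)$ over $U_L\setminus\Delta_L$ is written $\E(\nu_i)$.
For $x\in M$, let $K_x=\{\xi\in T_x^*M\mid\sigma_P(x,\xi)\leq1\}$, let $|d\xi|$ be
the measure on $T_x^*M$ dual to $|dy|$, and put
$$c_0(x)=\frac1{(2\pi)^n}\int_{K_x}|d\xi|,\qquad
g_P(u,u)=\frac1{(2\pi)^n}\int_{K_x}\xi(u)^2\,|d\xi|\quad(u\in T_xM).$$
The volume measure of the Riemannian metric $g_P$ is written $|dvol_P|$.

\begin{thm}[Theorem 0.1 of \cite{GW}]\label{main}
For every $i\in\{0,\dots,n-1\}$,
$$\frac1{L^{n/m}}\,\E(\nu_i)\underset{L\to\infty}{\longrightarrow}
\frac{1}{\sqrt\pi^{\,n+1}\sqrt{c_0}}\,\E(i,\ker dp)\,|dvol_P|$$
in total variation, and in particular weakly on the whole of $M$.
\end{thm}

The function $\E(i,\ker dp)$ is defined off $\Crit(p)$ as follows. View
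$b\in\Sym^2(T_xM)$ as a quadratic form on $T_x^*M$, let $\bar b$ be its mean value
on $K_x$, and set
$$\cg b,b\cd_P=\frac1{(2\pi)^n}\int_{K_x}\big(b(\xi)-\bar b\big)^2\,|d\xi|.$$
Restrict this scalar product to $\Sym^2(H_x)$, where $H_x=\ker d_xp$. The dual
space $\Sym^2(H_x^*)$ is then Euclidean, with Gaussian measure $\mu_P$, and
$$\E(i,\ker dp)=\int_{\{\beta\text{ of index }i\}}|\det\beta|\,d\mu_P(\beta),$$
the determinant being taken in a $g_P$-orthonormal basis of $H_x$. For $n=1$ this
number is $1$.

The Betti number $b_i$ of $s^{-1}(0)$ is at most its Morse number $m_i$, the
least number of critical points of index $i$ of a Morse function on it. Hence
the following consequence.

\begin{cor}[Corollary 0.2 of \cite{GW}]\label{betti}
For every $i\in\{0,\dots,n-1\}$,
$$\limsup_{L\to\infty}\frac{\E(m_i)}{L^{n/m}}\leq
\frac1{\sqrt\pi^{\,n+1}}\inf_{p\text{ Morse}}
\int_M\frac{\E(i,\ker dp)}{\sqrt{c_0}}\,|dvol_P|.$$
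If $n=1$, the limit exists and equality holds.
\end{cor}

The main analytic input of Theorem \ref{main} is the behaviour on the diagonal of
the spectral function of $P$ and of its derivatives, a subject which goes back to
Carleman and G{\aa}rding, see \cite{Ga}. In \cite{GW}, and later in \cite{Ri}, it is
obtained from H\"ormander's Fourier integral representation of the wave group
\cite{Ho68} and a Tauberian argument. That method gives a sharp remainder, of which
Theorem \ref{main} has no need. The usual routes to the leading term alone still
require an approximation of some function of $P$, such as its resolvent or heat
operator. Here we only apply $P$ itself to wave packets. Iterating one inequality
shows that a packet asymptotically belongs to $U_L$ or to $U_L^\perp$, according
as its frequencies lie inside or outside $K_x$. The elliptic estimate then lets
us pass by density from packets to derivatives at a point.

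This argument has several precedents. Borodin and Olshanski \cite{BO} and
Bornemann \cite{Bo} find scaling limits of spectral projections from the limit of
the rescaled operators, using strong resolvent convergence. Lemma \ref{proj} is an
elementary substitute for that theory \cite[\S VIII.7]{RS}, and Bornemann points
out that derivative bounds would yield pointwise convergence of the kernels.
Rescaling is combined with elliptic estimates by Berman \cite{Be} and Chiang
\cite{Ch} for Bergman and spectral kernels in complex geometry, and it serves as
a heuristic for Schr\"odinger operators in \cite{DL}. On the probabilistic side,
Theorem \ref{KR} is a formula of Kac--Rice type, compare \cite{AW,Ni,St,Wi}. We
write it with the density of the full $2$-jet, so that one dominated convergence
replaces the induced metrics and tamed families of \cite{GW}. The observation that
$\Crit(p)$ only creates integrable poles, of order $n-1$, is taken from \cite{GW}.

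None of these works is used in the proofs. We rely on Sard's lemma, the area
formula, and the two textbook properties of elliptic operators stated in
\S\ref{pdo}.

The first section computes $\E(\nu_i)$ for a finite dimensional space of sections.
The second states the spectral asymptotics, Theorem \ref{weyl}, and deduces Theorem
\ref{main} and Corollary \ref{betti}. The third contains an example and a remark on
spectral windows. Theorem \ref{weyl} is proved in the appendix.

\tableofcontents

\section{Critical points on the zero set of a random section}

\subsection{Jets and tangency points}

Call a chart $\Omega\subset\R^n$ of $M$ \emph{adapted} if $|dy|$ is the standard
Lebesgue measure in it and $E$ is trivialized over it by a section of norm one.
Such charts cover $M$: if $|dy|=f\,dy_1\cdots dy_n$, replace $y_1$ by a primitive of
$f$ with respect to $y_1$. We work in an adapted chart, where sections are
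functions. From now on, norms and determinants of matrices refer to the Euclidean
structure of $\R^n$.

Let $S$ be the space of symmetric $n\times n$ matrices and
$\mathcal J=\R\times\R^n\times S$. Given a scale $h>0$, set
\begin{equation}\label{jet}
J_xs=h^{n/2}\big(s(x),\,h\,d_xs,\,h^2d^2_xs\big)\in\mathcal J.
\end{equation}
As in \cite{GW}, a space $U$ of smooth sections is called \emph{$2$-ample} if
$J_x:U\to\mathcal J$ is onto at every point of $M$. This depends neither on $h$ nor
on the chart.

For $x\notin\Crit(p)$, put
$$\omega_x=\frac{d_xp}{|d_xp|},\qquad Q_x=\frac{(d^2_xp)_{|H_x}}{|d_xp|},$$
so that $Q_x$ is the restriction to $H_x$ of the bilinear form $d_x\omega$. We say
that $x$ is a \emph{tangency point} of $s$ if
\begin{equation}\label{tang}
J_xs=(0,-t\omega_x,B)\quad\text{for some }(t,B)\in\R\times S,
\end{equation}
and we then write $\beta=B_{|H_x}+htQ_x$. Outside $\Crit(p)$, the non-transverse
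zeros of $s$ are the tangency points with $t=0$, and the critical points of
$p_{|s^{-1}(0)}$ are those with $t\neq0$. In the second case $d_xp=\lambda\,d_xs$ with
$\lambda=-h^{n/2+1}|d_xp|/t$, and by Lagrange's rule the Hessian of $p_{|s^{-1}(0)}$
at $x$ is
\begin{equation}\label{hess}
(d_x^2p-\lambda\,d_x^2s)_{|H_x}=\frac{|d_xp|}{ht}\,\beta .
\end{equation}

\subsection{The expected density}

For a symmetric form $\beta$ on $H_x$, let $\deti(\beta)$ be $|\det\beta|$ if $\beta$
has index $i$, and $0$ otherwise. This is a continuous function, since the index is
locally constant where $\det\beta\neq0$. When $n=1$, the only form on $H_x=\{0\}$
has index $0$ and determinant $1$.

\begin{thm}\label{KR}
Let $U$ be a finite dimensional $2$-ample Euclidean space of sections, with its
Gaussian measure, and let $\gamma_{h,x}$ be the probability density of $J_xs$.
Then almost every $s\in U$ vanishes transversally, has no zero in $\Crit(p)$, and
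makes $p_{|s^{-1}(0)}$ a Morse function. Moreover, in an adapted chart,
$h^n\E(\nu_i)=\rho_h(x)\,dx$ with
\begin{equation}\label{rho}
\rho_h(x)=2\int_0^\infty\!\!\int_S t\,\deti\big(B_{|H_x}+htQ_x\big)\,
\gamma_{h,x}(0,-t\omega_x,B)\,dB\,dt .
\end{equation}
\end{thm}

\begin{proof}
The sections vanishing somewhere on $\Crit(p)$ form a finite union of hyperplanes.
The rest of the statement is local on $\Omega\setminus\Crit(p)$. We may thus work
on an open set $O$ for which there is a linear map $\ell:U\to\R^k$ such that
$A_x=(J_x,\ell):U\to\mathcal J\times\R^k$ is invertible for all $x\in O$. Consider
$$\Phi:(x,t,B,r)\in O\times\R\times S\times\R^k\ \mapsto\
A_x^{-1}(0,-t\omega_x,B,r)\in U.$$
Its source and target have the same dimension, and by (\ref{tang}) the points of
$\Phi^{-1}(s)$ correspond bijectively to the tangency points of $s$ in $O$.

At such a point, the derivative of $x\mapsto J_xs$ in the direction $\dot x$ is
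$h^{-1}(-t\omega_x(\dot x),B\dot x,*)$, where a star stands for a linear function
of $\dot x$. Differentiating $A_x\Phi=(0,-t\omega_x,B,r)$ therefore gives
$$A_x\,d\Phi(\dot x,\dot t,\dot B,\dot r)=
\Big(\frac th\,\omega_x(\dot x),\ -\frac1h(B+ht\,d_x\omega)\dot x-\dot t\,\omega_x,\
\dot B+*,\ \dot r\Big).$$
Split $\dot x$ along $\R\omega_x\oplus H_x$, and the second entry along
$H_x\oplus\R\omega_x$. The matrix becomes block triangular, with diagonal blocks
$t/h$, $-\beta/h$, $-1$, $\mathrm{Id}$, $\mathrm{Id}$. Hence
\begin{equation}\label{jac}
|\det d\Phi|=h^{-n}\,|t|\,|\det\beta|\,|\det A_x|^{-1}.
\end{equation}
By Sard's lemma, almost every $s$ has $t\neq0$ and $\det\beta\neq0$ at all its
tangency points. With (\ref{hess}), this proves the first assertion.

The area formula \cite[3.2.5]{Fe} states that, for every Borel function $w\geq0$,
$$\int_U\sum_{z\in\Phi^{-1}(s)}w(z)\,ds=\int w(z)\,|\det d_z\Phi|\,dz.$$
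Let $G$ be the Gaussian density of $U$ and $f\geq0$ a Borel function on $O$. Take
$w=f(x)\,G(\Phi)$ where $t\beta$ has index $i$, and $w=0$ elsewhere. By (\ref{hess}),
the left-hand side is $\int f\,d\E(\nu_i)$. On the right-hand side, insert
(\ref{jac}) and integrate first in $r$, using
$$\int_{\R^k}G\big(A_x^{-1}(j,r)\big)\,|\det A_x|^{-1}\,dr=\gamma_{h,x}(j).$$
Since $\gamma_{h,x}$ is even, the substitution $(t,B)\mapsto(-t,-B)$ shows that $t<0$
and $t>0$ contribute equally. We obtain $h^{-n}\int f\rho_h\,dx$.
\end{proof}

\section{Random sums of eigensections}

From now on $U=U_L$ and $h=L^{-1/m}$.

\subsection{The spectral function on the diagonal}

Write $D=-\ii\,\partial$, where $\ii=\sqrt{-1}$, and let $(s_j)$ be an orthonormal
basis of $U_L$.

\begin{thm}\label{weyl}
For every $q\in\C[\xi_1,\dots,\xi_n]$, uniformly for $x$ in compact subsets of an
adapted chart,
$$h^n\sum_j\big|q(hD)s_j(x)\big|^2\underset{L\to\infty}{\longrightarrow}
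\frac1{(2\pi)^n}\int_{K_x}|q(\xi)|^2\,d\xi .$$
\end{thm}

This is the leading term of Theorem 2.3 of \cite{GW}. It is proved in Appendix
\ref{app}.

\subsection{The limit law of the $2$-jet}

Let us say that a centred Gaussian vector $\zeta$ has \emph{form} $V$ if
$2\,\E(\theta(\zeta)^2)=V(\theta)$ for every linear functional $\theta$. If $V$ is
positive definite, $\zeta$ has density $\det(\pi V)^{-1/2}e^{-V^{-1}(\zeta,\zeta)}$, and
its law is the Gaussian measure of the scalar product dual to $V$.

A linear functional on $\mathcal J$ can be written
$\theta(X,Y,Z)=cX+Y(u)+\mathrm{Tr}(bZ)$ with $(c,u,b)\in\R\times\R^n\times S$. Then
$\theta(J_xs)=h^{n/2}q(hD)s(x)$ for $q(\xi)=c+\ii\,\xi(u)-b(\xi)$. The coordinates of
$s$ in the basis $(s_j)$ are independent with variance $1/2$. So by Theorem
\ref{weyl} the form of $J_xs$ converges, locally uniformly in $x$, to
\begin{equation}\label{V}
\begin{split}
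V_x(\theta)&=\frac1{(2\pi)^n}\int_{K_x}\Big(\big(c-b(\xi)\big)^2+\xi(u)^2\Big)d\xi\\
&=c_0\,(c-\bar b)^2+g_P(u,u)+\cg b,b\cd_P .
\end{split}
\end{equation}
The form $V_x$ is continuous in $x$, and positive definite because $K_x$ has
non-empty interior. As $M$ is compact, $U_L$ is therefore $2$-ample for large $L$.
Let $(X,Y,Z)$ be a Gaussian vector of form $V_x$ and $\gamma_x$ its density. For
$x$ in a compact subset of the chart and $L$ large, we get a constant $C$ such that
\begin{equation}\label{dom}
\gamma_{h,x}(j)\to\gamma_x(j)\quad\text{and}\quad
\gamma_{h,x}(j)\leq Ce^{-|j|^2/C}\qquad(j\in\mathcal J).
\end{equation}

Set $Z'=Z+Xg_P/c_0$. Since $\bar b=\mathrm{Tr}(b\,g_P)/c_0$, formula (\ref{V}) shows
that $(X,Y,Z')$ has form $c_0c^2+g_P(u,u)+\cg b,b\cd_P$. Thus $X$, $Y$, $Z'$ are
independent, and $Z'_{|H_x}$ has law $\mu_P$. The shear $(X,Y,Z)\mapsto(X,Y,Z')$
preserves volume and is the identity on $\{X=0\}$. Hence, if $\gamma'_x$ denotes the
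density of $Z'$,
\begin{equation}\label{prod}
\gamma_x(0,-t\omega_x,B)=
\frac{e^{-t^2g_P^{-1}(\omega_x,\omega_x)}}{\sqrt\pi^{\,n+1}\sqrt{c_0\det g_P}}\;\gamma'_x(B).
\end{equation}

\subsection{Proof of Theorem \ref{main} and Corollary \ref{betti}}

Let $x$ range over a compact subset $\Omega_0$ of an adapted chart. For large $L$,
Theorem \ref{KR} applies, and by (\ref{dom}) the integrand of (\ref{rho}) is at most
$$C\,t\,\big(|B|+t|Q_x|\big)^{n-1}e^{-(t^2+|B|^2)/C}.$$
Since $p$ is Morse, $|Q_x|=O(1/|x-x_0|)$ near each $x_0\in\Crit(p)$. This bound is
therefore integrable in $(x,t,B)$. By dominated convergence, $\rho_h$ tends in
$L^1(\Omega_0)$ to
$$\rho(x)=2\int_0^\infty\!\!\int_S t\,\deti(B_{|H_x})\,\gamma_x(0,-t\omega_x,B)\,dB\,dt .$$
By (\ref{prod}) the two integrations separate. Cramer's rule gives
$$2\int_0^\infty t\,e^{-t^2g_P^{-1}(\omega_x,\omega_x)}dt
=\frac1{g_P^{-1}(\omega_x,\omega_x)}=\frac{\det g_P}{\det(g_{P|H_x})},$$
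and passing from a Euclidean to a $g_P$-orthonormal basis of $H_x$ gives
$$\int_S\deti(B_{|H_x})\,\gamma'_x(B)\,dB=\det(g_{P|H_x})\,\E(i,\ker dp).$$
Consequently
$$\rho(x)\,dx=\frac{\E(i,\ker dp)}{\sqrt\pi^{\,n+1}\sqrt{c_0}}\sqrt{\det g_P}\,dx
=\frac{\E(i,\ker dp)}{\sqrt\pi^{\,n+1}\sqrt{c_0}}\,|dvol_P|.$$
Finitely many sets $\Omega_0$ cover $M$ and $h^n=L^{-n/m}$, so Theorem \ref{main}
follows.

Almost surely $s^{-1}(0)$ avoids $\Crit(p)$, so that $m_i\leq\nu_i(s)(M)$, with
equality when $n=1$. Taking total masses yields Corollary \ref{betti}.\qed

\section{An example and a related problem}

\subsection{The Laplacian of a surface}

Let $P$ be the Laplacian of a closed Riemannian surface $(M,g)$ and
$|dy|=|dvol_g|$. Then $K_x$ is the unit disc, $g_P=\frac{c_0}4g$, and
$\cg b,b\cd_P=\frac{c_0}{16}$ when $b$ is the square of a unit vector. For
$i\in\{0,1\}$ we get $\E(i,\ker dp)=1/(2\sqrt{\pi c_0})$, whence
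$L^{-1}\E(\nu_i)\to\frac1{8\pi^2}|dvol_g|$, the value found in \cite{GW}.

\subsection{Spectral windows}

For fixed $0<\kappa<1$, keep only the eigenvalues in $(\kappa L,L]$. By subtraction,
Theorem \ref{weyl} holds with $K_x$ replaced by $\{\kappa<\sigma_P(x,\cdot)\leq1\}$, and
Theorem \ref{main} follows with the same replacement, as announced in
\cite[\S4]{GW}. Our argument gives no remainder in Theorem \ref{weyl}, so it says
nothing about the thinner windows also discussed there.

\appendix
\section{Appendix}\label{app}

\subsection{Elliptic operators}\label{pdo}

The hypotheses on $P$ are those of \cite[\S A.2]{GW}, which we recall in the
language of \cite[\S18.1]{Ho85}. The kernel of $P$ is smooth off the diagonal. In a
chart $\Omega$, for $\chi,\chi'\in C_c^\infty(\Omega)$ and any Schwartz function $f$,
$$\chi'P(\chi f)(y)=\frac1{(2\pi)^n}\int e^{\ii\cg y,\xi\cd}a(y,\xi)\hat f(\xi)\,d\xi,$$
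where the symbol $a$ satisfies, on $\R^n\times\R^n$,
\begin{equation}\label{symb}
|\partial_\xi^\alpha\partial_y^{\alpha'}a(y,\xi)|\leq C_{\alpha,\alpha'}(1+|\xi|)^{m-|\alpha|}.
\end{equation}
Ellipticity means that, for $\xi\neq0$,
\begin{equation}\label{lim}
h^ma(y,\xi/h)\underset{h\to0}{\longrightarrow}\chi'(y)\chi(y)\,\sigma_P(y,\xi),
\qquad\sigma_P(y,\xi)>0 .
\end{equation}
No rate of convergence is assumed. By (\ref{symb}), all derivatives of the left-hand
side are bounded on compact subsets of $\{\xi\neq0\}$, uniformly in $h\leq1$. So the
convergence is locally uniform there, $\sigma_P$ is smooth there and homogeneous of
degree $m$, and $P$ is elliptic in the usual sense. We use two standard facts, see
\cite[\S\S5, 7, 8]{Sh}.
\begin{enumerate}
\item[(E1)] $L^2(M,E)$ has an orthonormal basis of smooth eigensections of $P$, whose
eigenvalues tend to $+\infty$.
\item[(E2)] For every $r\geq0$ there is $C_r$ such that all smooth sections satisfy
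the Sobolev estimate $\|s\|_{H^{r+m}}\leq C_r(\|Ps\|_{H^r}+\|s\|_{H^r})$.
\end{enumerate}

In this appendix, sections and $U_L$ are complexified, $\|\cdot\|$ is the $L^2$-norm
and $\Pi$ is the orthogonal projection onto $U_L$. For large $L$, the eigenvalues of
$h^mP$ lie in $[-1,1]$ on $U_L$ and exceed $1$ on $U_L^\perp$. By (E1), every smooth
section $f$ then satisfies
\begin{equation}\label{ineq}
\|\Pi\,h^mPf\|\leq\|\Pi f\|,\qquad\|(1-\Pi)f\|\leq\|(1-\Pi)\,h^mPf\| .
\end{equation}

\subsection{Wave packets}\label{packets}

Fix a point $x$ of an adapted chart $\Omega$, a sequence $h\to0$ and points
$x_h\to x$. Choose $\chi\in C_c^\infty(\Omega,[0,1])$ equal to $1$ near $x$. Write
$\sigma=\sigma_P(x,\cdot)$ and
$$\mathcal D=C_c^\infty\big(\{0<\sigma<1\}\cup\{\sigma>1\}\big),$$
a space which is stable under multiplication by $\sigma$ and $\sigma^{-1}$. To
$\phi\in\mathcal D$ we attach the smooth section
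$$W\phi(y)=\frac{\chi(y)}{(2\pi h)^{n/2}}\int e^{\ii\cg y-x_h,\xi\cd/h}\phi(\xi)\,d\xi .$$

\begin{lem}\label{freeze}
For every $\phi\in\mathcal D$, $\|W\phi\|\to\|\phi\|$ and
$\|h^mPW\phi-W(\sigma\phi)\|\to0$.
\end{lem}

\begin{proof}
Substitute $y=x_h+hu$. Since $\chi(x_h+hu)\to1$ for each $u$, the first claim follows
from dominated convergence and Plancherel's formula.

Let $\chi'\in C_c^\infty(\Omega)$ equal $1$ near the support of $\chi$. The operator
$(1-\chi')P\chi$ has a smooth kernel, so $\|h^m(1-\chi')PW\phi\|=O(h^m)$. If $a$ is
the symbol of $\chi'P\chi$, the value of $h^m\chi'PW\phi-W(\sigma\phi)$ at $x_h+hu$ is
$(2\pi h)^{-n/2}R_h(u)$, where
$$R_h(u)=\int e^{\ii\cg u,\xi\cd}
\Big[h^ma(x_h+hu,\xi/h)-\chi(x_h+hu)\,\sigma(\xi)\Big]\phi(\xi)\,d\xi .$$
We must show that $R_h\to0$ in $L^2(\R^n,du)$. For fixed $u$, the bracket tends to
$0$ uniformly on the support of $\phi$ by (\ref{lim}), so $R_h(u)\to0$. By
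(\ref{symb}), the bracket and its $\xi$-derivatives are bounded on this support,
uniformly in $u$ and $h\leq1$. Integration by parts gives
$|R_h(u)|\leq C(1+|u|)^{-n}$, and dominated convergence concludes.
\end{proof}

\begin{lem}\label{proj}
For every $\phi\in\mathcal D$, $\|\Pi W\phi\|\to\|\phi\|_{L^2(K_x)}$.
\end{lem}

\begin{proof}
Set $I(\phi)=\limsup\|\Pi W\phi\|$ and $I'(\phi)=\limsup\|(1-\Pi)W\phi\|$. By Lemma
\ref{freeze}, both are at most $\|\phi\|$, and (\ref{ineq}) applied to $f=W\phi$ gives
$$I(\sigma\phi)\leq I(\phi),\qquad I'(\phi)\leq I'(\sigma\phi)
\qquad\text{for all }\phi\in\mathcal D.$$
Write $\phi=\phi_-+\phi_+$, with $\phi_-\in\mathcal D$ supported in $\{\sigma<1\}$ and
$\phi_+\in\mathcal D$ in $\{\sigma>1\}$. Iterating, we get for every $k\geq1$
$$I(\phi_+)\leq I(\sigma^{-k}\phi_+)\leq\|\sigma^{-k}\phi_+\|,\qquad
I'(\phi_-)\leq I'(\sigma^k\phi_-)\leq\|\sigma^k\phi_-\| .$$
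Letting $k\to\infty$ gives $I(\phi_+)=I'(\phi_-)=0$. Thus $\|\Pi W\phi-W\phi_-\|\to0$,
while $\|W\phi_-\|\to\|\phi_-\|=\|\phi\|_{L^2(K_x)}$.
\end{proof}

\subsection{Proof of Theorem \ref{weyl}}

The claimed limit is continuous in $x$, as one sees in polar coordinates. It is
thus enough to show that, for sequences $h\to0$ and $x_h\to x$ as in
\S\ref{packets}, the left-hand side at $x_h$ tends to the right-hand side at $x$.

The space $U_L$ is stable under $P$, and $\|Ps\|\leq L\|s\|$ on it for large $L$. By
(E2) and induction on $k$, there are constants $C_k$ independent of $L$ such that
\begin{equation}\label{bern}
\|s\|_{H^{km}}\leq C_kL^k\|s\|=C_kh^{-km}\|s\|\qquad(s\in U_L).
\end{equation}
Fix $r=km>\deg q+n/2$, and for $s\in U_L$ set
$$Fs(\xi)=\frac1{(2\pi h)^{n/2}}\int e^{-\ii\cg y-x_h,\xi\cd/h}\chi(y)s(y)\,dy .$$
Plancherel's formula and (\ref{bern}) give
\begin{equation}\label{weight}
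\int(1+|\xi|^2)^r|Fs(\xi)|^2d\xi\leq C\big(\|\chi s\|^2+h^{2r}\|\chi s\|_{H^r}^2\big)
\leq C'\|s\|^2 .
\end{equation}

Let $\mathcal L=L^2(\R^n,(1+|\xi|^2)^{-r}d\xi)$. For $\phi\in\mathcal L$, let $N_h(\phi)$
be the norm of the linear functional
$$s\in U_L\ \mapsto\ \int Fs(\xi)\,\overline{\phi(\xi)}\,d\xi .$$
By (\ref{weight}) and the Cauchy--Schwarz inequality, the seminorms $N_h$ are bounded
by a fixed multiple of $\|\cdot\|_{\mathcal L}$. So is the seminorm
$\|\cdot\|_{L^2(K_x)}$, since $K_x$ is bounded. If $\phi\in\mathcal D$, the functional
is $s\mapsto\cg s,W\phi\cd$, so that $N_h(\phi)=\|\Pi W\phi\|$ and, by Lemma \ref{proj},
\begin{equation}\label{end}
N_h(\phi)\to\|\phi\|_{L^2(K_x)} .
\end{equation}
The set $\{\sigma=1\}$ meets each ray once, hence is negligible, and $\mathcal D$ is
dense in $\mathcal L$. By the uniform bound, (\ref{end}) extends to every
$\phi\in\mathcal L$.

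Take $\phi=\bar q$, which belongs to $\mathcal L$ by the choice of $r$. For small $h$
we have $\chi=1$ near $x_h$, so by Fourier inversion the functional is
$s\mapsto(2\pi h)^{n/2}q(hD)s(x_h)$. The square of (\ref{end}) now reads
$$(2\pi h)^n\sum_j\big|q(hD)s_j(x_h)\big|^2\to\int_{K_x}|q(\xi)|^2\,d\xi,$$
which proves Theorem \ref{weyl}.\qed

\end{document}
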